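# Tarski's Fixed Points and Supermodular Games by Elimination of Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dang, Qi and Ye showed that a fixed point of an order preserving function on a $d$-dimensional integer box $L$ can be found in time $O(\log^d|L|)$. We give a simpler proof. The fixed point returned by ordinary binary search is itself an order preserving function of the input. One can therefore solve the last equation for the last variable, substitute, and continue with one variable fewer. No sub-boxes are needed, and no invariant is needed beyond dimension one. The resulting algorithm is a single loop that remembers only its current point, and its output is monotone in the given function. The same substitution gives their bound for supermodular games.

## 1 Introduction

In a supermodular game (Topkis [11]), a player's incentive to raise her strategy grows when the other players raise theirs. The least best response is then an order preserving function, and Tarski's fixed point theorem [10] provides a pure Nash equilibrium.

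Iterating the function from the least element finds such a point, but the number of steps can be exponential in the length of a strategy written in binary. Dang, Qi and Ye [6] gave the first algorithm that is polynomial in every fixed dimension, whether the function is given by an oracle or by a polynomial time program. This note gives a simpler proof of that theorem. Their separate results on deciding uniqueness are not treated here.

### 1.1 Main Results and Related Work

Let $L$ be a $d$-dimensional integer box under the componentwise ordering, with $N_i\ge 2$ points on its $i$-th side. Logarithms are to base 2, and $h_i=\lfloor\log N_i\rfloor+1$.

#### 1.1.1 Tarski's Fixed Points

We find a fixed point with at most $h_1h_2\cdots h_d$ queries and in time $O(\log^d|L|)$. This proves the main theorem of [6] (Theorem 4 of the arXiv version), including the form $O(\log N_1\cdots\log N_d)$ for constant $d$ given in Table 1 of that paper.

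The shortest earlier proof we know is the version of their argument in Etessami, Papadimitriou, Rubinstein and Yannakakis [8, Section 2]. It solves the middle slice of the current box and, according to three cases, either stops or cuts the box down in all coordinates. It recurses on both the dimension and the box, under the invariant that the function maps the current box into itself. That proof is already short, and our gain is that the boxes, their invariant and the second recursion disappear above dimension one. The inductive step becomes a composition of order preserving functions.

The boxes serve to keep the solutions of different slices consistent, which arbitrary solutions are not. For example, let $f(y,t)=(t,t)$ on $\{0,1\}^2$. The choice $t=1-y$ solves the second fixed point equation for each $y$, but it turns the first into $y=1-y$. We observe that binary search, restarted each time on the whole interval, makes consistent choices by itself.

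Elimination of variables in fixed point equations goes back to Bekić [1]. He uses least fixed points, which cost $\Omega(N)$ queries even on a chain of $N$ points [8]. The decomposition theorem of Fearnley, Pálvölgyi and Savani [9] and its variant by Chen and Li [4] are the closest in form to our proof. They also answer each outer query by an inner search, but they enforce consistency by confining that search between bounds taken from earlier answers. Comparing two binary searches at the point where they separate is a familiar device, used for example in the sortedness test of Ergün et al. [7]. Our contribution is to use this comparison to put binary search in place of Bekić's least fixed point.

Better query bounds are known, with considerably longer proofs. For side length $N$ they include $O(\log^2N)$ when $d=3$ [9], the exponents $\lceil (d+1)/2\rceil$ [4] and $\lceil (d-1)/3\rceil+1$ [5] for constant $d$, and $O(5^d(\log N)^{\lceil\log d\rceil})$ for $d\ge3$ [3]. We neither use nor reprove these bounds.

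#### 1.1.2 Supermodular Games

In a game, the last variable can be eliminated without any search. This recovers the bound $O(\log N_1\cdots\log N_{d-1})$ of [6] for a constant number $d\ge 2$ of players. Table 1 collects the query bounds.

| Problem | Number of queries |
|---|---|
| One Tarski's fixed point | $h_1\cdots h_d$ |
| One pure Nash equilibrium | $2h_1\cdots h_{d-1}$ |

*Table 1: Upper Bounds in the Oracle Function Model*

### 1.2 Organization

Section 2 fixes the notation. Section 3 contains the proof, followed by two consequences. Section 4 treats supermodular games, and Section 5 closes with an open problem.

## 2 Preliminaries

Write $[N]=\{1,\dots,N\}$. After a translation, the box is $L=[N_1]\times\cdots\times[N_d]$.

**Definition 1** (Componentwise Ordering). For $x,x'\in L$, we write $x\le x'$ when $x_i\le x'_i$ for every $i$. For functions, $f\le f'$ means that $f(x)\le f'(x)$ for every $x$.

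**Definition 2** (Order Preserving Function). A function $f$ between ordered sets is order preserving when $f(x)\le f(x')$ for all $x\le x'$.

In the *oracle function model*, a query at $x$ returns $f(x)$, and time counts queries and arithmetic operations on coordinates. In the *polynomial function model*, $f$ is given by a program whose running time is polynomial in $\log|L|$.

## 3 Polynomial Time Algorithm by Elimination of Variables

### 3.1 One Dimension

We begin with ordinary binary search. Part (a) of the lemma below is the known bound for a total order (Chang, Lyuu and Ti [2]). Part (b) is the only further fact we need.

**Algorithm 3.1** Search($g$)

- Input: an order preserving function $g:[N]\to[N]$.
- Start with $J=[N]$ and repeat the following round.
  1. Probe $g$ at $t=\lfloor(\min J+\max J)/2\rfloor$.
  2. If $g(t)=t$, return $t$. Otherwise keep only the elements of $J$ that lie strictly on the same side of $t$ as $g(t)$.

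**Lemma 1.** *Let $g,g':[N]\to[N]$ be order preserving.*

*(a) Search($g$) returns a fixed point of $g$ after at most $\lfloor\log N\rfloor+1$ probes.*

*(b) If $g\le g'$, then $\mathrm{Search}(g)\le\mathrm{Search}(g')$.*

**Proof.** (a) If $g(t)>t$, then $g(s)>t$ for all $s\ge t$, and symmetrically if $g(t)<t$. So each new $J$ contains $g(t)$, is again mapped into itself, and has at most half the previous size.

(b) Let $t$ be the probe of the last round in which the two runs hold the same $J$. If $g(t)>t$, both runs would move up, and if $g'(t)<t$, both would move down. Hence $g(t)\le t\le g'(t)$, which gives $\mathrm{Search}(g)\le t\le \mathrm{Search}(g')$. ∎

### 3.2 Any Dimension

For $d>1$, write a point of $L$ as $(y,t)$, with $y\in L'=[N_1]\times\cdots\times[N_{d-1}]$ and $t\in[N_d]$. Write $f=(f_{<d},f_d)$ accordingly. We solve the last equation and substitute into the others:

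$$\varphi(y)=\mathrm{Search}\big(f_d(y,\cdot)\big),\qquad F(y)=f_{<d}\big(y,\varphi(y)\big).\tag{1}$$

**Algorithm 3.2** Eliminate($f$)

- Input: an order preserving function $f:L\to L$.
- If $d=1$, return Search($f$).
- If $d>1$, compute $y^*=$ Eliminate($F$), evaluating $F$ on demand by (1), and return $(y^*,\varphi(y^*))$.

**Theorem 1.** *Given an order preserving function $f:L\to L$ as an oracle, Algorithm 3.2 makes at most $Q=h_1\cdots h_d$ queries. Its output is the last point queried and is a fixed point of $f$. It runs in time $O(\log^d|L|)$.*

**Proof.** The case $d=1$ is Lemma 1(a), so let $d>1$. By Lemma 1(b), $\varphi$ is order preserving, and hence so is $F:L'\to L'$. By Lemma 1(a), evaluating $F(y)$ takes at most $h_d$ queries, the last of them at $(y,\varphi(y))$. By induction, $F$ is evaluated at most $h_1\cdots h_{d-1}$ times, the last time at its fixed point $y^*$. Then (1) gives $f(y^*,\varphi(y^*))=(y^*,\varphi(y^*))$.

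For the running time, each query advances each of the $d$ nested searches by at most one round. Keeping the current point and the last answer in shared arrays, the algorithm thus takes time $O(dQ)$. Since $h_i\le2\log N_i$, the inequality of arithmetic and geometric means gives $dQ\le d\,(2/d)^d\log^d|L|\le 2\log^d|L|$. ∎

In the polynomial function model, each query and each arithmetic operation takes time $\mathrm{poly}(\log|L|)$. For constant $d$ the total is $O(\mathrm{poly}(\log|L|)\cdot\log N_1\cdots\log N_d)$, as in [6]. This completes the proof of their theorem in both models.

### 3.3 Two Consequences

First, since no search inherits anything from an earlier one, the recursion unwinds into a single loop. The possible probes of Algorithm 3.1 on $[N_i]$ form a fixed binary search tree, in which every element of $[N_i]$ occurs once. Let $c_i$ be its root.

**Algorithm 3.3** Loop($f$)

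- Start at $x=(c_1,\dots,c_d)$.
- While $f(x)\neq x$, take the largest $i$ with $f_i(x)\ne x_i$. Move $x_i$ to its child on the side of $f_i(x)$, and reset $x_j=c_j$ for all $j>i$.

**Corollary 1.** *Algorithms 3.2 and 3.3 make the same queries. In particular, the bound of Theorem 1 is attained by an algorithm that retains only its current point between queries.*

**Proof.** Each query $x$ of Algorithm 3.2 lists the current probes of the $d$ nested searches, all of which start at their roots. If $f(x)=x$, they all stop. Otherwise let $i$ be the largest index with $f_i(x)\neq x_i$. The searches in coordinates $d,\dots,i+1$ stop in turn. The search in coordinate $i$ receives the value $f_i(x)$ and moves to the corresponding child, and the searches in later coordinates start afresh. ∎

**Example 1.** Let $L=[3]^2$ and $f\equiv(3,3)$. The queries are $(2,2)$, $(2,3)$, $(3,2)$, $(3,3)$. Having solved the slice $x_1=2$ at $(2,3)$, the method of [6] would stay in the box $\{x\ge(2,3)\}$. The third query lies outside that box, so the two algorithms are different.

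Second, the property in Lemma 1(b) passes to every dimension. Least and greatest fixed points have it too, but computing them is NP-hard already in dimension one [8].

**Corollary 2.** *If $f,f':L\to L$ are order preserving and $f\le f'$, then $\mathrm{Eliminate}(f)\le\mathrm{Eliminate}(f')$.*

**Proof.** The case $d=1$ is Lemma 1(b). For $d>1$, define $\varphi'$ and $F'$ from $f'$ as in (1). Lemma 1(b) gives $\varphi\le\varphi'$, and hence $F\le F'$. By induction, their outputs satisfy $y\le y'$. Then $\varphi(y)\le\varphi(y')\le\varphi'(y')$. ∎

## 4 Finding an Equilibrium in a Supermodular Game

**Definition 3** (Supermodular Game). Player $i\in\{1,\dots,d\}$ has strategy set $[N_i]$ and utility $u_i:L\to\mathbb R$. The game is supermodular when, for each $i$ and all strategies $p>q$ of player $i$, the difference $u_i(p,s_{-i})-u_i(q,s_{-i})$ is order preserving in the other players' strategies $s_{-i}$.

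Let $B_i(s_{-i})$ be the least best response of player $i$, and let $B(s)=(B_i(s_{-i}))_{i=1}^d$. Every fixed point of $B$ is a pure Nash equilibrium.

We recall why $B$ is order preserving [11]. Let $s_{-i}\le s'_{-i}$ and $p=B_i(s_{-i})$. Every $q<p$ is strictly worse than $p$ against $s_{-i}$, and therefore also against $s'_{-i}$. Hence $B_i(s'_{-i})\ge p$.

As in [6, 8], one logarithm is saved because a best response does not depend on the player's own strategy.

**Theorem 2.** *Let $d\ge2$ and let $B$ be given as an oracle. A pure Nash equilibrium can be found with at most $2h_1\cdots h_{d-1}$ queries. For constant $d$, this takes time $O(\log N_1\cdots\log N_{d-1})$.*

**Proof.** The function $F(y)=B_{<d}(y,B_d(y))$ is order preserving from $L'$ to itself, and one evaluation takes two queries. Apply Theorem 1 to $F$. The last evaluation is at a fixed point $y^*$, and it reveals the fixed point $(y^*,B_d(y^*))$ of $B$. ∎

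The players may be numbered so that $N_d$ is the largest side.

## 5 Conclusion and Open Problems

Elimination of variables needs a way to choose a fixed point on a chain that is both cheap and order preserving. Binary search is such a choice, and the theorem of Dang, Qi and Ye follows by substitution.

One question remains from Corollary 2: how many queries are needed when the output is required to be an order preserving function of $f$? On $[N]^2$, the $\Omega(\log^2N)$ lower bound of [8] for finding any fixed point shows that the answer is $\Theta(\log^2N)$. We do not know whether the faster bounds for $d\ge3$ can be met under this requirement.
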